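# Optimal Row Sampling for Matrix Algorithms via Control of Every Singular Value of the Error

Claude

*Autonomous unpublished manuscript*

**Abstract**

We study how well a product $A^TB$ can be approximated from a few rescaled rows of $A$ and $B$. With $r$ rows, the stable rank bounds of Magdon-Ismail and of Cohen, Nelson and Woodruff give spectral error of order $r^{-1/2}$. We give an unbiased polynomial-time sampler that never fails and that bounds *every* singular value of the error in terms of the two spectra. For $A^TA$, the resulting error is optimal for every spectrum and every unitarily invariant norm, up to absolute constants in the error and the number of rows. For $A^TB$, it is optimal for every pair of spectra in each Schatten norm with $p\ge2$, and in every unitarily invariant norm when the spectra have light tails.

For example, singular values $i^{-s}$ with $s>1$ give optimal errors $r^{-s}$, $r^{-s}(\log r)^{s+1/2}$ and $r^{-s+1/4}$ in the spectral, Frobenius and nuclear norms. We also show that the rate $r^{-1/2}$ can be beaten while keeping the usual sampling probabilities and rescaling.

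## 1 Introduction

Row sampling replaces a tall matrix by a few of its own rows. Its guarantees for low rank reconstruction and regression rest on the approximation of matrix products. Drineas *et al.* (2006) analyzed this problem in the Frobenius norm, and Belabbas and Wolfe (2008) studied the best weights for a given set of rows.

In the spectral norm, Magdon-Ismail (2010, Theorems 2–4) showed that $O(\rho\epsilon^{-2}\log(d/\delta))$ independently sampled rows give error $\epsilon\|A\|\|B\|$ with probability $1-\delta$. Here $\rho$ is the sum of the stable ranks and $d$ is the total number of columns; see also Magen and Zouzias (2010). Cohen *et al.* (2016) reduced this to $O(\rho/\epsilon^2)$ deterministically chosen rows by extending the method of Batson *et al.* (2012). This is the best general bound we know of in the literature.

Later work has added dimension-free frame bounds (Chkifa *et al.*, 2026), exact linear constraints (Lau *et al.*, 2024; Friedland, 2026), and prescribed rescalings (Kyng *et al.*, 2020; Ezeunala and Jiang, 2026; Ercan, 2026). These spectral bounds concern the extreme singular values, and they decay like $r^{-1/2}$.

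We consider a finer question: given the singular values of $A$ and $B$, and any unitarily invariant norm, what error can $r$ rows guarantee? When $B$ has one column this is a quadrature problem, for which spectral decay is known to help (Dolbeault *et al.*, 2023; Carrell *et al.*, 2025; Neumayer *et al.*, 2026). From that setting we take the idea of being exact on a leading part of the spectrum. For a matrix product, the exact part becomes a staircase of entries, and the best staircase depends on the norm.

### 1.1 Basic Notation

The matrices $A$ and $B$ are real, with rows $\mathbf a_t,\mathbf b_t$ for $t\le m$. Their singular values $\sigma_1\ge\sigma_2\ge\cdots$ and $\tau_1\ge\tau_2\ge\cdots$ are continued by zeros. For another matrix $X$ we write $\sigma_k(X)$. The spectral, Frobenius and Schatten norms are $\|\cdot\|$, $\|\cdot\|_F$ and $\|\cdot\|_p$. The stable rank is $\rho_A=\|A\|_F^2/\|A\|^2$. The letter $c$ denotes a positive absolute constant that may change between occurrences.

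Let $\|\cdot\|_\psi$ be a norm on finitely supported sequences that is invariant under permutations and sign changes, and let $\|\cdot\|_{\psi^*}$ be its dual. Applying such norms to singular values gives the unitarily invariant norms. We use the following standard facts (Bhatia, 1997, Chapter IV).

- The norm is monotone under weak majorization. In particular, it does not increase on averaging entries, taking a submatrix or a diagonal, or multiplying by a contraction.
- $|\operatorname{tr}X^TY|\le\|X\|_\psi\|Y\|_{\psi^*}$.
- For nonnegative sequences $\mathbf v,\mathbf v'$ and an integer $\ell$,
$$\#\{i:v_i>x\}\le\ell\,\#\{i:v'_i>x\}\ \text{ for all }x>0\quad\Longrightarrow\quad\|\mathbf v\|_\psi\le\ell\|\mathbf v'\|_\psi.\tag{1}$$

Running times count real arithmetic operations, with the SVD as a primitive.

**Row-Sampling Matrices.** A row-sampling matrix $Q$ selects and rescales rows, so $D=Q^TQ=\operatorname{diag}(\mathbf w)$ for a sparse vector $\mathbf w\ge0$. The error is
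$$E=(QA)^T(QB)-A^TB=A^T(D-I)B.$$
A random $Q$ is *unbiased* if $\mathbb E[D]=I$. Its rows need not be independent.

### 1.2 Statement of Results

Fix $r\ge1$. A *budget* is a sequence $\mathbf h=(h_1\ge\cdots\ge h_r\ge0)$. For $k\le r$, define the *head profile*
$$\phi_k(\mathbf h)=\max\left\{\frac{\max(\sigma_i\tau_j,\ \sigma_j\tau_i)}{\sqrt{h_j}}\ :\ k\le i\le j\le r,\ \ i>h_j\right\},$$
where $0/0$ and an empty maximum are $0$. Informally, direction $j$ is matched exactly against the first $h_j$ directions, and to accuracy $h_j^{-1/2}$ against the other earlier ones. Define the *tail profile* by
$$\chi_k=\sigma_k\bar\tau+\bar\sigma\tau_k+\bar\sigma\bar\tau,\qquad \bar\sigma^2=\max\Big(\sigma_r^2,\ \frac1r\sum_{i>r}\sigma_i^2\Big),\qquad \bar\tau^2=\max\Big(\tau_r^2,\ \frac1r\sum_{j>r}\tau_j^2\Big).$$

**Theorem 1** (Sampling with an Error Profile)**.** *Given $A$, $B$, $r$ and a budget $\mathbf h$, a polynomial-time algorithm returns an unbiased $Q$ with the following properties. Every outcome has at most $c(r+\sum_jh_j)$ rows and satisfies*
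$$\sigma_{2k-1}(E)\le16\,(\phi_k(\mathbf h)+\chi_k),\qquad k=1,\dots,r.$$
*Every outcome also satisfies $\|E\|_\psi\le34\,\|\boldsymbol\phi(\mathbf h)+\boldsymbol\chi\|_\psi$ for all unitarily invariant norms.*

To state the converse, set
$$\Gamma_r=\inf_{\sum_j h_j\le r}\|\boldsymbol\phi(\mathbf h)\|_\psi+\|\boldsymbol\chi\|_\psi,\qquad M=\|(\sigma_i\tau_i)_{i\ge1}\|_\psi .$$
Let $\mathcal E_n=\sup_{A,B}\inf_D\|E\|_\psi$. The supremum is over all pairs with the given singular values and any number of rows. The infimum is over real diagonal $D$ with at most $n$ nonzero entries, so negative weights are allowed. In the *symmetric problem* we also require $B=A$.

The choice $D=0$ has error at most $M$, so Theorem 1 gives $\mathcal E_{cr}\le34\min(\Gamma_r,M)$.

**Theorem 2** (Optimality)**.** *Let $n\ge1$ and $r=10^5n$. Then $\mathcal E_n\ge c\min(\Gamma_r,M)$ in each of these cases:*

1. *the symmetric problem, for every spectrum and every unitarily invariant norm;*
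2. *the general problem, for every pair of spectra and every Schatten norm with $2\le p\le\infty$;*
3. *the general problem, for every unitarily invariant norm, if $\bar\sigma\le K\sigma_r$ and $\bar\tau\le K\tau_r$ for some $K\ge1$. Here $c$ is replaced by $c/K^2$.*

**Remarks.** The head term of $\Gamma_r$ is necessary without any hypothesis (Lemma 11). We do not determine the tail term for $A\ne B$ outside cases 2 and 3. Our algorithm starts from the SVD, so its purpose is to find few rows rather than to speed up a single multiplication.

With the same number of rows as Cohen *et al.* (2016), we obtain a stronger conclusion. Their bound is the case $k=1$ below.

**Corollary 3** (Stable Rank)**.** *If $\|A\|=\|B\|=1$ and $0<\epsilon\le1$, then $O((\rho_A+\rho_B)/\epsilon^2)$ rows give $\sigma_{2k-1}(E)\le\epsilon(\sigma_k+\tau_k+\epsilon)$ for all $k\ge1$.*

For decaying spectra the rate itself improves.

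**Corollary 4** (Power Laws)**.** *Let $\sigma_i=\tau_i=i^{-s}$ for $i\le d$, where $s>1$, $n\ge2$ and $d\ge10^5n$. In the Schatten $p$-norm, for both problems and with constants depending on $p$ and $s$,*
$$\mathcal E_n\asymp\begin{cases}n^{-s},&2<p\le\infty,\\ n^{-s}(\log n)^{s+1/2},&p=2,\\ n^{-s-1/4+1/(2p)},&1\le p<2.\end{cases}$$

Theorem 1 chooses its own weights. Our last result keeps the probabilities and rescaling of Magdon-Ismail (2010), and replaces his $r$ independent draws by a dependent sample of expected size $r$.

**Theorem 5** (Prescribed Probabilities)**.** *Let $B=A$ and $\|A\|=1$, and let the probabilities $p_t>0$ satisfy $p_t\ge\beta\|\mathbf a_t\|^2/\rho_A$. Suppose $\lambda=\rho_A/(\beta r)\le1$, and put $\mu=\sum_i\min(\lambda,\sigma_i^2)$. There are random integers $k_t\ge0$ with $\mathbb E[k_t]=rp_t$ such that the weights $w_t=k_t/(rp_t)$ always give*
$$\|E\|\le c\sqrt{\lambda\min(1,\mu)}.$$
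*Conversely, for $\beta=1$, there is a matrix with squared singular values in $[\frac34\sigma_i^2,\frac54\sigma_i^2]$ on which every such scheme has $\mathbb E\|E\|^2\ge\lambda\min(1,\mu-\lambda)/16$.*

**Remarks.** The bound $c\sqrt\lambda$ is a known consequence of Kadison–Singer theory, and the gain is the factor $\sqrt\mu$. For $\sigma_i=i^{-s}$ with $s>1/2$, the error is $O((\beta r)^{-1+1/(4s)})$. Here we claim only existence.

### 1.3 Paper Outline

Section 2 lists the results we quote. Section 3 proves a lemma that samples for many products at once, and Section 4 deduces Theorem 1. Section 5 proves Theorem 2, Section 6 treats the applications, and Section 7 proves Theorem 5.

## 2 Discrepancy and Shattering Inequalities

The following results are used only in Sections 5 and 7.

**Theorem 6** (Kyng *et al.* (2020))**.** *For any finite family of vectors $\mathbf z_t$ there are signs $\zeta_t$ with $\|\sum_t\zeta_t\mathbf z_t\mathbf z_t^T\|\le4\,\big\|\sum_t\|\mathbf z_t\|^2\mathbf z_t\mathbf z_t^T\big\|^{1/2}$.*

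**Theorem 7** (Banaszczyk (1998))**.** *If $\|\mathbf v_t\|\le1/5$ for all $t$, then every closed convex set of standard Gaussian measure at least $1/2$ contains a signed sum $\sum_t\zeta_t\mathbf v_t$.*

By Markov's inequality, for any seminorm $|\cdot|$ and any vectors with $\|\mathbf v_t\|\le\sqrt2$, there are therefore signs with
$$\Big|\sum_t\zeta_t\mathbf v_t\Big|\le15\,\mathbb E|\mathbf g|,\qquad\mathbf g\text{ standard Gaussian}.\tag{2}$$

**Theorem 8** (Sauer (1972); Shelah (1972))**.** *A family of more than $\sum_{i\le k}\binom mi$ sign vectors on at most $m$ coordinates realizes all sign patterns on some set of more than $k$ coordinates.*

## 3 A Simultaneous Sampling Lemma

Consider a list of triples $(F_q,G_q,\gamma_q)$, $q=1,\dots,K$. The matrices are nonzero and have $m$ rows, and
$$\|F_q\|\le1,\qquad\|G_q\|^2\le\gamma_q,\qquad\gamma_q\ge1.$$
Call the list *closed* if, with each $(F,G,\gamma)$, it contains $(F,F,1)$ and $(G/\sqrt\gamma,G/\sqrt\gamma,1)$. Put $\nu_q=\|F_q\|_F^2$, and let $\omega_t$ be the largest squared norm of row $t$ among the $G_q$.

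**Lemma 9.** *Given a closed list and $L$ homogeneous linear equations in $\mathbf w-\mathbf 1$, let*
$$N=1+K+L+\sum_t\omega_t+\sum_q\gamma_q\nu_q.$$
*A polynomial-time algorithm returns $\mathbf w\ge0$ with $\mathbb E[\mathbf w]=\mathbf 1$. Every outcome has at most $2^{18}N$ nonzero entries, solves the equations, and satisfies $\|F_q^T(D-I)G_q\|\le1$ for all $q$.*

**Remarks.** The matrices $G_q$ are charged only once, through $\omega$. Charging each separately would lose a logarithm in Theorem 1. Reducing the support by partial colorings is due to Reis and Rothvoss (2020), and the constrained walk follows Lau *et al.* (2024). A two-sided logarithmic barrier also appears in Friedland (2026). We choose directions by the approachability argument of Blackwell (1956).

*Proof.* Add $K+1$ equations, which keep $\sum_tw_t\omega_t$ and each $\operatorname{tr}(F_q^TDF_q)$ at their initial values.

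**The potentials.** Write $E_q=F_q^T(D-I)G_q$. We maintain a barrier $u_q>\|E_q\|$ and the potential
$$\Phi_q=-\ln\det(I-E_qE_q^T/u_q^2)+2\nu_q\ln(2u_q).$$
Initially $\mathbf w=\mathbf 1$, $u_q=1/2$ and $\Phi_q=0$. Barriers only increase. We show inductively that $\Phi_q\le\nu_q$ throughout. The first term of $\Phi_q$ is nonnegative, so this gives $\|E_q\|<u_q<1$. Since the list is closed, it also gives
$$F_q^TDF_q\preceq2I,\qquad G_q^TDG_q\preceq2\gamma_qI.\tag{3}$$

Let $P_q=E_qE_q^T(u_q^2I-E_qE_q^T)^{-1}$, and define $P'_q$ in the same way from $E_q^TE_q$. These matrices have equal traces, and $\partial\Phi_q/\partial u_q=2(\nu_q-\operatorname{tr}P_q)/u_q$.

Before each step, if $\operatorname{tr}P_q>\nu_q$, raise $u_q$ until equality holds. This lowers $\Phi_q$. The new $u_q^2$ can be computed as the top eigenvalue of $\operatorname{diag}(\mathbf s)^2+\mathbf s\mathbf s^T/\nu_q$, where $\mathbf s$ lists the singular values of $E_q$. We may thus assume $\operatorname{tr}P_q\le\nu_q$.

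**A phase.** Suppose the current weights $\bar{\mathbf w}$ have support size $n>2^{18}N$. On this support write $w_t=\bar w_t(1+x_t)$, with $\mathbf x\in[-1,1]^n$ starting at zero. A coordinate is *alive* if $|x_t|<1$. The phase continues while more than $n/4$ coordinates are alive.

Fix $q$, and let $\mathbf f_t,\mathbf g_t$ be the rows of $F_q,G_q$. Put
$$R=\begin{pmatrix}u_qI&-E_q\\-E_q^T&u_qI\end{pmatrix}^{-1},\qquad X_{qt}=\bar w_tR^{1/2}\begin{pmatrix}0&\mathbf f_t\mathbf g_t^T\\ \mathbf g_t\mathbf f_t^T&0\end{pmatrix}R^{1/2},\qquad X_q(\mathbf y)=\sum_ty_tX_{qt}.$$
The move $\mathbf x\to\mathbf x+s\mathbf y$ changes $\Phi_q$ by $-\ln\det(I-sX_q(\mathbf y))$. If $\operatorname{tr}X_q(\mathbf y)=0$ and $\|sX_q(\mathbf y)\|_F\le1/2$, the barrier is not crossed and this change is at most $s^2\|X_q(\mathbf y)\|_F^2$.

The diagonal blocks of $R$ are $(I+P_q)/u_q$ and $(I+P_q')/u_q$, and $u_q\ge1/2$. Hence
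$$\|X_{qt}\|_F^2\le16\,\alpha_{qt}(\bar w_t\omega_t+\beta_{qt}),\qquad\alpha_{qt}=\bar w_t\mathbf f_t^T(I+P_q)\mathbf f_t,\qquad\beta_{qt}=\bar w_t\mathbf g_t^TP'_q\mathbf g_t.$$
The added equations and (3), applied to $\bar{\mathbf w}$, give $\sum_t\alpha_{qt}\le3\nu_q$ and $\sum_t\beta_{qt}\le2\gamma_q\nu_q$.

Call $t$ *heavy* if $\bar w_t\omega_t$ or some $\beta_{qt}$ exceeds $32N/n$. These quantities sum to at most $2N$, so at most $n/16$ coordinates are heavy. For the others,
$$\sum_{t\text{ not heavy}}\|X_{qt}\|_F^2\le3072\,\nu_qN/n.\tag{4}$$

**A step.** Let $Y$ be the space of directions $\mathbf y$ such that:

- $\mathbf y$ is supported on alive coordinates that are not heavy;
- moving along $\mathbf y$ preserves all the equations;
- $\mathbf y\perp\mathbf 1$, $\mathbf y\perp\mathbf x$, and $\operatorname{tr}X_q(\mathbf y)=0$ for all $q$.

Then $\dim Y\ge n/4-n/16-3N\ge n/8$. Put
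$$z_q(\mathbf y)=\frac{n^2\|X_q(\mathbf y)\|_F^2}{24576\,\nu_qN}.$$
By (4), the sum of $z_q$ over an orthonormal basis of $Y$ is at most $n/8$, so its average is at most $1$.

Keep counters $b_q\ge0$, set to zero when the phase starts. By averaging, some basis vector $\mathbf y$ has $\sum_qb_q(z_q(\mathbf y)-1)\le0$. Let $s_\pm\in(0,1/n]$ be maximal with $\mathbf x\pm s_\pm\mathbf y\in[-1,1]^n$. Choose $s\in\{s_+,-s_-\}$ randomly with mean zero, and update
$$\mathbf x\leftarrow\mathbf x+s\mathbf y,\qquad b_q\leftarrow\max\{0,\ b_q+s^2(z_q(\mathbf y)-1)\}.$$
The move is valid because (4) gives $\|sX_q(\mathbf y)\|_F^2\le\nu_q/n^2\le1/4$.

**Accounting.** A step adds $s^2$ to $\|\mathbf x\|^2$, so $\sum s^2\le n$ over a phase. Each step has length $1/n$ or ends the life of a coordinate. A phase therefore has at most $n^3+n$ steps.

By the choice of $\mathbf y$, a step adds at most $Kn^2s^4\le ns^2$ to $\sum_qb_q^2$. Thus $b_q\le n$, and
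$$\sum s^2z_q(\mathbf y)\le b_q+\sum s^2\le2n.$$
So $\Phi_q$ grows by at most $49152\,\nu_qN/n$ during the phase.

When the phase ends, $\sum_tx_t=0$ and at most $n/4$ coordinates are alive. At least $n/4$ coordinates therefore equal $-1$, and the support shrinks to at most $3n/4$. Summing over phases,
$$\Phi_q\le4\cdot49152\,\nu_q/2^{18}<\nu_q,$$
which closes the induction. Finally, $\mathbf w$ is a martingale run for a bounded number of steps, so $\mathbb E[\mathbf w]=\mathbf 1$. ∎

Always taking $s=s_+$ gives a deterministic algorithm with the same size and error bounds.

## 4 Sampling for Matrix Multiplication

*Proof.* (of Theorem 1) Rotate on the right so that $A$ and $B$ have orthogonal columns, of norms $\sigma_i$ and $\tau_j$. Discard zero columns.

**Blocks.** Partition the indices $i\le r$ into the nonempty intervals $I=\{i\le r:2^{a-1}<\sigma_i\le2^a\}$, $a\in\mathbb Z$. Set $\alpha_I=2^a$, and let $\gamma_I$ be the least power of $4$ that is at least $\max(1,h_{\max I})$. The indices $i>r$, if any, form one *tail block*, with $\alpha_I=\bar\sigma$ and $\gamma_I=1$.

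Let $F_I$ consist of the columns of $A$ in $I$, divided by $\alpha_I$. Then $\|F_I\|\le1$ and
$$\sum_I\gamma_I\|F_I\|_F^2\le N_0:=2r+4\sum_jh_j.$$
Define blocks $J$, scales $\beta_J$, numbers $\gamma_J$ and matrices $G_J$ from $B$ in the same way.

Let $F^{(\gamma)}$ be the concatenation of the matrices $\sqrt{\gamma_I}F_I$ with $\gamma_I\le\gamma$, and define $G^{(\gamma)}$ likewise. Their columns are orthogonal, so their squared spectral norms are at most $\gamma$. Their squared Frobenius norms are at most $N_0$.

Apply Lemma 9 to the triples
$$(F_I,G^{(\gamma_I)},\gamma_I),\qquad(G_J,F^{(\gamma_J)},\gamma_J),$$
omitting those with an empty matrix and adding each triple needed for closure once. Impose the equations
$$E_{ij}=0\quad\text{whenever }i,j\le r\text{ and }\min(i,j)\le h_{\max(i,j)}.\tag{5}$$
Impose two more that preserve the squared Frobenius norms of the tail blocks.

There are $O(N_0)$ triples and equations. Each $\omega_t$ is at most the squared norm of row $t$ of $[F^{(\infty)},G^{(\infty)}]$, so $\sum_t\omega_t\le2N_0$. The triples whose first matrix is some $F_I$ or $G_J$ contribute at most $4N_0$ to $\sum_q\gamma_q\nu_q$. The others contribute at most $2N_0\sum_{\ell\ge0}4^{-\ell}$. Thus $Q$ has $O(N_0)$ rows, and
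$$\|F_I^T(D-I)G^{(\gamma_I)}\|\le1,\qquad\|G_J^T(D-I)F^{(\gamma_J)}\|\le1.\tag{6}$$

**The head.** Fix $k$, and restrict $E$ to the indices $k\le i,j\le r$. Suppose its block $(I,J)$ is nonzero. The set of pairs in (5) is closed under decreasing either index, so it does not contain $(\max I,\max J)$. By the definition of $\phi_k$,
$$v_{IJ}:=\frac{\alpha_I\beta_J}{\sqrt{\min(\gamma_I,\gamma_J)}}\le4\phi_k.$$
Each $v_{IJ}$ is a power of $2$.

Consider the blocks with $\gamma_J\le\gamma_I$ and a fixed value $v_{IJ}=v$. The $\alpha_I$ are distinct, so each $J$ occurs with at most one $I$. These blocks therefore form a direct sum, over $I$, of submatrices of $vF_I^T(D-I)G^{(\gamma_I)}$. By (6), this direct sum has norm at most $v$.

Summing over $v$ gives $8\phi_k$. The blocks with $\gamma_J>\gamma_I$ are handled by the second bound in (6). The restricted matrix thus has norm at most $16\phi_k$.

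**The tail.** By (6), the part of $E$ with $k\le i\le r<j$ has norm at most $\bar\tau\sum_I\alpha_I\le4\sigma_k\bar\tau$, where the sum is over the blocks meeting $[k,r]$. Likewise, the part with $k\le j\le r<i$ has norm at most $4\bar\sigma\tau_k$. The part $E_\infty$ with $i,j>r$ has norm at most $\bar\sigma\bar\tau$.

Setting the first $k-1$ rows and columns to zero is a change of rank at most $2k-2$. Hence
$$\sigma_{2k-1}(E)\le16(\phi_k+\chi_k).$$
The same bound holds for $E-E_\infty$, whose rank is at most $2r$. So $\|E-E_\infty\|_\psi\le32\|\boldsymbol\phi+\boldsymbol\chi\|_\psi$.

The tail blocks keep their Frobenius norms, and $\|X^TY\|_1\le\|X\|_F\|Y\|_F$. Therefore $\|E_\infty\|_1\le2r\bar\sigma\bar\tau$. The singular values of $E_\infty$ are then weakly majorized by $2r$ copies of $\bar\sigma\bar\tau$, which gives $\|E_\infty\|_\psi\le2\|\boldsymbol\chi\|_\psi$. ∎

**Remarks.** A suitable budget can be found with $O(r^2)$ evaluations of the norm. Given $\mathbf h$ with sum at most $r$, replace $h_j$ by the least power of $2$ that is at least $\max(1,h_{2^{\lfloor\log_2j\rfloor}})$. This does not increase $\boldsymbol\phi$, and the new sum is at most $5r$. There are only $O(r^2)$ nonincreasing sequences of this form.

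## 5 Lower Bounds

Throughout this section $r=10^5n$ and $\eta>\mathcal E_n$. Call $D$ *sparse* if it has at most $n$ nonzero entries. We will use the inequality
$$[X,Y]^T[X,Y]\preceq2\operatorname{diag}(X^TX,\,Y^TY).\tag{7}$$

**Lemma 10.** *(a) Suppose $\sigma_i(A')\le\sigma_i$ and $\sigma_j(B')\le\tau_j$ for all $i,j$, with $A'=B'$ in the symmetric problem. Then some sparse $D$ has error at most $\eta$ on $(A',B')$.*

*(b) In either problem, if $\sigma_i(A')\le\sigma_{2i-1}$ and $\sigma_j(B')\le\tau_{2j}$ for all $i,j$, then some sparse $D$ has error at most $2\eta$ on $(A',B')$.*

*Proof.* For (a), pad with zero rows. The SVD gives $A'=AC_1$ and $B'=BC_2$, where $A,B$ have the prescribed spectra and $C_1,C_2$ are contractions. Use a good $D$ for $(A,B)$.

In the general problem, (b) follows at once. In the symmetric problem, apply (a) to $[A',B']/\sqrt2$, as (7) permits, and take the off-diagonal block. ∎

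### 5.1 The Head Profile

**Lemma 11.** *Some budget with $\sum_jh_j\le r$ has $\|\boldsymbol\phi(\mathbf h)\|_\psi\le c\eta$.*

**Remarks.** We construct an extremal bipartite graph. If it has many edges, some signing of it is a hard instance. If it has few, its degrees supply a budget. Passing from many sign patterns to a shattered set is a standard device, as in Elton (1983).

*Proof.* Let $I_0=\{1\}$ and $I_a=\{i:2^{a-1}<i\le2^a\}$ for $2\le2^a\le r$. Put $\sigma'_a=\sigma_{2^{a+1}-1}$ and $\tau'_b=\tau_{2^{b+1}}$.

Let $\mathcal K$ be the finite set of nonnegative integer vectors $\boldsymbol\kappa$ with $\sum_b|I_b|\kappa_b\le100n$. For $\boldsymbol\kappa\in\mathcal K$, let $\mathbf x(\boldsymbol\kappa)$ be the vector whose entries on $I_a$ all equal
$$x_a(\boldsymbol\kappa)=\max\Big\{\frac{\sigma'_a\tau'_b}{\sqrt{\kappa_b+1}}\ :\ b\ge a,\ \kappa_b<|I_a|\Big\}.$$
We first prove that
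$$\text{for every }\mathbf y\ge0\text{ with }\|\mathbf y\|_{\psi^*}\le1,\text{ some }\boldsymbol\kappa\in\mathcal K\text{ has }\mathbf y^T\mathbf x(\boldsymbol\kappa)\le c\eta.\tag{8}$$
By averaging, we may assume that $\mathbf y$ has a constant value $y_a$ on each $I_a$.

**The extremal graph.** Set $\lambda=4\eta/n$. Consider bipartite graphs $G$ whose edges lie in the sets $I_a\times I_b$ with $a\le b$. Give a pair $(i,j)\in I_a\times I_b$ the value $v_{ij}=y_a\sigma'_a\tau'_b$. Write $\delta_i$ and $\delta'_j$ for the left and right degrees, and choose $G$ to maximize
$$\frac{\prod_{(i,j)\in G}(v_{ij}/\lambda)}{\prod_i\delta_i!\ \prod_j\sqrt{\delta'_j!}}.$$
The maximum is at least $1$, the value of the empty graph. Deleting or adding one edge shows that
$$v_{ij}\ge\lambda\delta_i\sqrt{\delta'_j}\ \text{ on edges},\qquad v_{ij}\le\lambda(\delta_i+1)\sqrt{\delta'_j+1}\ \text{ on permitted non-edges}.\tag{9}$$
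On either side, the degrees within a block differ by at most $1$. Otherwise, moving an edge from the larger degree to the smaller would increase the objective.

Let $\kappa_b$ be the least right degree in $I_b$. Call an edge *good* if $\delta'_j\le5\delta_i$. A bad edge into $I_b$ has $\delta_i\le\kappa_b/5$ and $i\le2^b\le2|I_b|$. So at most $\frac25|I_b|\kappa_b$ edges into $I_b$ are bad. The number $m'$ of good edges is therefore at least $\frac35|G|$.

**The graph has few edges.** Suppose $m'\ge50n$. For each signing $\xi$ of the good edges, form an instance with one pair of rows for each good edge $(i,j)\in I_a\times I_b$:
$$\mathbf a_{ij}=\sigma'_a\mathbf e_i/\sqrt{\delta_i},\qquad\mathbf b_{ij}=\xi_{ij}\tau'_b\mathbf e_j/\sqrt{\delta'_j}.$$
Both matrices have orthogonal columns, of norms at most $\sigma_{2i-1}$ and $\tau_{2j}$ respectively. By Lemma 10(b), some set $S_\xi$ of $n$ edges supports weights with error at most $2\eta$.

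One set $S$ serves at least $2^{m'}/\binom{m'}n$ signings. The number of their distinct restrictions to the complement of $S$ is at least
$$2^{m'-n}\Big/\binom{m'}n\ \ge\ 2^{0.83m'}\ >\ \sum_{i\le m'/4}\binom{m'}i,$$
where both steps use the entropy bound on binomial sums. By Theorem 8, these signings realize all patterns on a set $T$ that is disjoint from $S$ and has $|T|\ge m'/4$.

Apply Theorem 6 to the vectors $\mathbf z_{ij}=\delta_i^{-1/4}(\mathbf e_i,\mathbf e_j)$ for $(i,j)\in T$. These edges are good, so (7) gives $\sum\|\mathbf z_{ij}\|^2\mathbf z_{ij}\mathbf z_{ij}^T\preceq20I$. Taking the off-diagonal block, we obtain signs $\zeta$ for which
$$Z=\sum_{(i,j)\in T}\zeta_{ij}\,\mathbf e_i\mathbf e_j^T/\sqrt{\delta_i}\qquad\text{satisfies}\qquad\|Z\|\le18.$$

Choose a signing served by $S$ that agrees with $\zeta$ on $T$, and let $E$ be its error. The weights vanish on $T$, so
$$36\eta\ \overset{(a)}\ge\ |\operatorname{tr}(E^T\operatorname{diag}(\mathbf y)Z)|=\sum_{(i,j)\in T}\frac{v_{ij}}{\delta_i\sqrt{\delta'_j}}\ \overset{(b)}\ge\ \lambda|T|\ \ge\ 50\eta.$$
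Here (a) is duality and (b) is (9). This is a contradiction. Hence $|G|\le100n$, and $\boldsymbol\kappa\in\mathcal K$.

If $a\le b$ and $\kappa_b<|I_a|$, a vertex of degree $\kappa_b$ in $I_b$ has a non-neighbor in $I_a$. By (9) and the near equality of degrees, $y_ax_a(\boldsymbol\kappa)\le\lambda(\delta_i+2)$ for every $i\in I_a$. Summing gives
$$\mathbf y^T\mathbf x(\boldsymbol\kappa)\le\lambda(100n+2r)\le c\eta,$$
which proves (8).

**A single budget.** By (8) and the minimax theorem, there is a random $\boldsymbol\kappa\in\mathcal K$ for which $\bar{\mathbf x}=\mathbb E[\mathbf x(\boldsymbol\kappa)]$ has $\|\bar{\mathbf x}\|_\psi\le c\eta$. Let $\bar{\boldsymbol\kappa}=\mathbb E[\boldsymbol\kappa]$.

For fixed $a\le b$, Markov's inequality gives an outcome with both $x_a\le3\bar x_a$ and $\kappa_b\le3\bar\kappa_b$. Therefore
$$3\bar\kappa_b<|I_a|\quad\Longrightarrow\quad\sigma'_a\tau'_b\le3\bar x_a\sqrt{3\bar\kappa_b+1}.\tag{10}$$

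Put $a(i)=\max(0,\lfloor\log_2i\rfloor-1)$. Every $i$ with $a(i)\le a$ satisfies $i<8|I_a|$. Define
$$h_j=\tfrac14+\mathbf 1_{\{j=1\}}+24\max_{b\ge a(j)}\bar\kappa_b .$$
This is a budget, and $\sum_jh_j\le r/4+1+24\cdot8\cdot100n\le r/2$.

Suppose $h_j<i\le j\le r$. Then $j\ge2$, so $\sigma_i\tau_j\le\sigma'_{a(i)}\tau'_{a(j)}$. Also $24\bar\kappa_{a(j)}<i<8|I_{a(i)}|$, so (10) applies and gives
$$\sigma_i\tau_j/\sqrt{h_j}\le6\bar x_{a(i)}.$$
By (1), the sequence $\big(6\max_{a\ge a(k)}\bar x_a\big)_{k\le r}$ has norm at most $48\|\bar{\mathbf x}\|_\psi$. This controls the terms $\sigma_i\tau_j$ in $\boldsymbol\phi$. To control the terms $\sigma_j\tau_i$, repeat the argument with $A$ and $B$ exchanged, and add the two budgets. ∎

### 5.2 The Tail Profile

The next two lemmas are trivial if $\bar\tau=0$, so assume $\bar\tau>0$. Put $\theta_j=\min(\tau_j,\bar\tau)$. Whichever term attains the maximum defining $\bar\tau$, we have $\sum_j\theta_j^2\ge r\bar\tau^2$. By monotonicity,
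$$\mu:=\sum_{j\text{ even}}\theta_j^2\ \ge\ (r-1)\bar\tau^2/2\ \ge\ r\bar\tau^2/3.\tag{11}$$

**Lemma 12.** $\|(\sigma_k\min(\tau_k,\bar\tau))_{k\le r}\|_\psi\le c\eta$.

*Proof.* Let $v_i=\sigma_{2i-1}\min(\tau_{2i-1},\bar\tau)$ for $i\le r/20$. By (1), it suffices to bound $\|\mathbf v\|_\psi$, which we may assume is positive. Choose $\mathbf y\ge0$ with $\|\mathbf y\|_{\psi^*}=1$ and $\mathbf y^T\mathbf v=\|\mathbf v\|_\psi$. Put
$$\pi_i=y_iv_i/\|\mathbf v\|_\psi,\qquad n_i=\lceil r\pi_i/20\rceil,$$
and discard the indices with $\pi_i=0$. Then $\sum_in_i\le r/10$.

By (11), greedy grouping of the even indices produces at least $r/10$ disjoint packets, each with $\sum\theta_j^2\in[\bar\tau^2,2\bar\tau^2)$. Give $n_i$ packets to index $i$. Call their union $K_i$, and let $\mu_i=\sum_{j\in K_i}\theta_j^2\ge n_i\bar\tau^2$.

Index the rows by $\bigcup_iK_i$. Let $\mathbf u_i$ be the unit vector with entries $\theta_j/\sqrt{\mu_i}$ on $K_i$, and set
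$$A'=\tfrac1{\sqrt2}\big[(\sigma_{2i-1}\mathbf u_i)_i\big],\qquad B'=\tfrac1{\sqrt2}\big[(\tau_{2i-1}\mathbf u_i)_i,\ \operatorname{diag}(\theta_j)\big].$$
By (7) and Lemma 10(a), some sparse $D$ has $\|E\|_\psi\le\eta$ on this pair. In the symmetric problem we apply the lemma to $B'$, which contains $A'$. The rows of $E$ have disjoint supports, so their norms are its singular values.

Suppose the set $S_i$ of retained rows in $K_i$ has size at most $n_i/4$. We claim that row $i$ of $E$ has norm at least $v_i/4$. Write $x_i=\mathbf u_i^TD\mathbf u_i$.

- If $x_i<1/2$, the entry $\sigma_{2i-1}\tau_{2i-1}(x_i-1)/2$ proves the claim.
- If $x_i\ge1/2$, the entries in the columns of $\operatorname{diag}(\theta_j)$ indexed by $S_i$ sum to
$$\tfrac12\sigma_{2i-1}\sqrt{\mu_i}\Big(x_i-\sum_{j\in S_i}\theta_j^2/\mu_i\Big)\ge\tfrac18\sigma_{2i-1}\bar\tau\sqrt{n_i}.$$
The claim follows by Cauchy–Schwarz.

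The indices with $|S_i|>n_i/4$ have total $\pi$-mass at most $80n/r\le1/2$. Pairing the row norms with $\mathbf y$ gives $\eta\ge\|\mathbf v\|_\psi/8$. ∎

**Lemma 13.** *Suppose $\eta<M/4$, and let $\mathbf 1_r$ be the vector of $r$ ones.*

*(a) In the symmetric problem, $\bar\tau^2\|\mathbf 1_r\|_\psi\le c\eta$.*

*(b) In the general problem with the Schatten $p$-norm, $2\le p\le\infty$, we have $\bar\tau\|(\sigma_k)_{k\ge2}\|_p+\bar\sigma\bar\tau r^{1/p}\le c\eta$.*

*Proof.* Let $\pi$ be a probability vector on the even indices, and put $q_j=\theta_j^2/\mu\le3/r$ for even $j$. Let $S'$ and $T'$ be diagonal matrices of a common size $d'$ that hold the odd-indexed $\sigma$'s and $\tau$'s. For $\pi_iq_j>0$ and $\boldsymbol\xi\in\{\pm1\}^{d'}$, take the rows
$$\mathbf a_{ij\xi}=\sqrt{2^{-d'}\pi_iq_j}\,\big(S'\boldsymbol\xi,\ \sigma_i\mathbf e_i/\sqrt{\pi_i}\big),\qquad\mathbf b_{ij\xi}=\sqrt{2^{-d'}\pi_iq_j}\,\big(T'\boldsymbol\xi,\ \sqrt\mu\,\mathbf e_j\big).$$
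Both matrices have orthogonal columns and satisfy the singular value conditions of Lemma 10(a). In the symmetric problem, use the second matrix twice and let $\pi$ be a point mass.

Take sparse weights with error at most $\eta$. Put $g_{ij}=2^{-d'}\pi_iq_j\sum_\xi w_{ij\xi}$ and $x=\sum_{i,j}g_{ij}$. The first block of $E$ has diagonal $(x-1)S'T'$, and $\|S'T'\|_\psi\ge M/2$. So $x\ge1/2$. The support $S$ of $g$ has at most $n$ elements, and hence
$$\sum_{(i,j)\in S}(g_{ij}-\pi_iq_j)\ge\tfrac12-3n/r\ge\tfrac14.\tag{12}$$

For (a), (12) says that at most $n$ diagonal entries of $E$ sum to at least $\mu/4$. Averaging them over $r$ positions and using (11) gives $\eta\ge\bar\tau^2\|\mathbf 1_r\|_\psi/12$.

For (b), let $y_i\ge0$, for even $i$, be such that any $r$ of them have norm at most $1$ in the dual of $\ell_{p/2}$. Put $Y=\sum_iy_i\sigma_i^2$. If $Y>0$, choose $\pi_i=y_i\sigma_i^2/Y$. The last block of $E$ has entries $\sigma_i\sqrt{\mu/\pi_i}\,(g_{ij}-\pi_iq_j)$. Pairing $\mathbf y$ with the diagonal of $EE^T$ on the rows that meet $S$ gives
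$$\eta^2\ge\|EE^T\|_{p/2}\ge Y\mu\sum_{(i,j)\in S}(g_{ij}-\pi_iq_j)^2\ge\frac{Y\mu}{16n}\ge Y\bar\tau^2.$$
A norming choice of $\mathbf y$ gives $Y=\|(\sigma_2,\sigma_4,\dots)\|_p^2\ge\frac14\|(\sigma_k)_{k\ge2}\|_p^2$. The constant choice $y_i=r^{2/p-1}$ gives $Y\ge r^{2/p}\bar\sigma^2/3$, by (11) for $A$. ∎

*Proof.* (of Theorem 2) We may assume $\eta<M/4$. By Lemma 11, it suffices to show that $\|\boldsymbol\chi\|_\psi\le c\eta$ or $M\le c\eta$, with an extra factor $K^2$ in case 3. Lemmas 12 and 13 also hold with $A$ and $B$ exchanged.

In case 1, $\chi_k\le2\sigma_k\min(\sigma_k,\bar\sigma)+3\bar\sigma^2$. Apply Lemmas 12 and 13(a).

In case 2, first suppose $\bar\tau>\tau_1$. Lemmas 12 and 13(b) then give
$$M\le\sigma_1\tau_1+\bar\tau\|(\sigma_k)_{k\ge2}\|_p\le c\eta.$$
The case $\bar\sigma>\sigma_1$ is the same. Otherwise Lemma 12 bounds $\sigma_1\bar\tau$ and $\bar\sigma\tau_1$, and Lemma 13(b) bounds the rest of $\boldsymbol\chi$.

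In case 3, for $k\le r$ we have $\bar\tau\le K\min(\tau_k,\bar\tau)$ and $\bar\sigma\le K\min(\sigma_k,\bar\sigma)$, so Lemma 12 suffices.

Finally, let $\eta$ decrease to $\mathcal E_n$. ∎

## 6 Decaying Spectra and Row Based Reconstruction

*Proof.* (of Corollary 3) Take $r=\lceil(\rho_A+\rho_B)/\epsilon^2\rceil$ and $h_j=(\sigma_j^2+\tau_j^2)/\epsilon^2$. Then $\bar\sigma,\bar\tau\le\epsilon$ and $\phi_k\le\epsilon\max(\sigma_k,\tau_k)$. Theorem 1 gives the claim up to a constant for $k\le r$. For $k>r$, use the case $k=r$ and $\sigma_r,\tau_r\le\epsilon$. Rescaling $\epsilon$ removes the constant. ∎

*Proof.* (of Corollary 4) For $r\le d$ we have $\bar\sigma=\bar\tau=r^{-s}$ and $\|\boldsymbol\chi\|_p\asymp r^{-s}$. For the upper bounds we use three budgets, each with sum $O(r)$. Here $\delta>0$ is small in terms of $p$ and $s$.

- For $p>2$, take $h_j=(r/j)^{1-\delta}$. The condition $i>h_j$ means $r/j<i^{1/(1-\delta)}$. Thus $\phi_k\le r^{-s}k^{-1/2+s\delta/(1-\delta)}$, and $\|\boldsymbol\phi\|_p=O(r^{-s})$.
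- For $p=2$, take $h_j=R/j$ with $R=r/\log r$. The condition is $ij>R$. Thus $\phi_k\le R^{-s}k^{-1/2}$, and $\|\boldsymbol\phi\|_2=O(R^{-s}\sqrt{\log r})$.
- For $p<2$, take $h_j=\sqrt r\min\{1,(\sqrt r/j)^{1+\delta}\}$. Writing $i=u\sqrt r$, the conditions force $j\ge\sqrt r\max(u,u^{-1/(1+\delta)})$. Thus $\phi_k\le r^{-s-1/4}g(k/\sqrt r)$, where $g(u)=u^{-1/2-s\delta/(1+\delta)}$ for $u\le1$ and $g(u)=u^{-2s+(1+\delta)/2}$ for $u\ge1$. This function is decreasing and lies in $L_p(0,\infty)$, so $\|\boldsymbol\phi\|_p=O(r^{-s-1/4+1/(2p)})$.

For the lower bounds, cases 1 and 3 of Theorem 2 apply. The tail profile settles $p>2$ and all bounded values of $r$. So let $r$ be large and $\sum_jh_j\le r$.

For $p<2$, take $i=j=\lfloor\sqrt r\rfloor+1$. Since $h_j\le r/j<i$, we get $\phi_k=\Omega(r^{-s-1/4})$ for all $k\le\sqrt r$, as required.

For $p=2$, let $R$ be a power of $2$ within a factor $2$ above $16r/\log_2r$. We have $\sum_b2^bh_{2^b}\le2r$. So $\Omega(\log r)$ of the powers $j=2^b$ in $[\sqrt{2R},R]$ satisfy $h_j\le R/j$. For each of them, take $i=2R/j$. Then
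$$\sum_{i/2<k\le i}\phi_k^2\ge(2R)^{-2s}.$$
These ranges of $k$ are disjoint, so $\|\boldsymbol\phi\|_2=\Omega(R^{-s}\sqrt{\log r})$. ∎

**Remarks.** Singular values beyond the first matter for reconstruction. Let $B=A$, and let $\Pi_k$ and $\tilde\Pi_k$ project onto the top $k$ right singular vectors of $A$ and $QA$. Since $\|QA\tilde\Pi_k\|_F\ge\|QA\Pi_k\|_F$,
$$\|A-A\tilde\Pi_k\|_F^2-\|A-A\Pi_k\|_F^2\ \le\ \operatorname{tr}E(\tilde\Pi_k-\Pi_k)\ \le\ 2\sum_{i\le k}\sigma_i(E).$$
Theorem 1 bounds the right side for every $k$ with a single sample.

## 7 Keeping the Sampling Probabilities

We round one binary digit at a time, following Lovász *et al.* (1986). Splitting off a leading subspace before balancing is in the spirit of Carrell *et al.* (2025).

*Proof.* (of Theorem 5) Put $\mathbf z_t=\mathbf a_t/\sqrt{rp_t}$, so that $\|\mathbf z_t\|^2\le\lambda$. Let $H(\mathbf x)=\sum_tx_t\mathbf z_t\mathbf z_t^T$, which equals $A^TA$ at $x_t=rp_t$. Note that $\lambda\le\min(1,\mu)$.

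Let $\mathbf z'_t$ be the projection of $\mathbf z_t$ onto the right singular vectors with $\sigma_i^2>\lambda$. There are $d_0\le\mu/\lambda$ of these. Put $\mathbf z''_t=\mathbf z_t-\mathbf z'_t$, and define
$$\theta(\mathbf x)=\begin{cases}\|H(\mathbf x)\|,&\mu\ge1,\\ \mu+\sum_tx_t\|\mathbf z''_t\|^2,&\mu<1.\end{cases}$$

First round each $x_t=rp_t$, without bias, to an adjacent multiple of $2^{-L}$, where $2^L\ge m$. This changes $H$ by at most $\lambda$ and leaves $\theta\le3\min(1,\mu)$.

Then, for $\ell=L,\dots,1$, let $T$ be the set of $t$ for which $2^\ell x_t$ is odd. Choose signs $\zeta_t$ on $T$ as described below, multiply them all by one fair random sign, and add $2^{-\ell}\zeta_t$ to $x_t$. The process is a martingale and ends at nonnegative integers $k_t$.

We claim that the signs can be chosen so that round $\ell$ changes both $H$ (in spectral norm) and $\theta$ by at most $c\sqrt{2^{-\ell}\lambda\theta}$. If $\mu\ge1$, this follows from Theorem 6, since $x_t\ge2^{-\ell}$ on $T$.

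If $\mu<1$, apply (2) to the vectors $(\mathbf z'_t\mathbf z_t'^T/\lambda,\ \mathbf e_t)\in\mathbb R^{d_0\times d_0}\oplus\mathbb R^T$ and the seminorm
$$|(X,\mathbf y)|=\lambda\|X\|+\Big\|\sum_ty_t(\mathbf z_t\mathbf z_t^T-\mathbf z'_t\mathbf z_t'^T)\Big\|_F+\Big|\sum_ty_t\|\mathbf z''_t\|^2\Big|.$$
We have $\|\mathbf z_t\mathbf z_t^T-\mathbf z'_t\mathbf z_t'^T\|_F^2\le2\lambda\|\mathbf z''_t\|^2$ and $\sum_{t\in T}\|\mathbf z''_t\|^2\le2^\ell\theta$. A standard Gaussian $d_0\times d_0$ matrix has expected norm at most $2\sqrt{d_0}$. The Gaussian mean of the seminorm is therefore at most
$$2\lambda\sqrt{d_0}+(\sqrt2+1)\sqrt{2^\ell\lambda\theta}\le5\sqrt{2^\ell\lambda\theta}.$$
Multiplying by the step size $2^{-\ell}$ proves the claim.

Round $\ell$ thus adds at most $c\sqrt{2^{-\ell}\lambda}$ to $\sqrt\theta$, so $\theta\le c\min(1,\mu)$ throughout. Summing the changes in $H$ gives the upper bound.

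For the converse, put
$$m_i=\frac{\min(\lambda,\sigma_i^2)}{4\max(1,\mu-\lambda)}\quad(i\ge2),\qquad m_1=\sum_{i\ge2}m_i=\frac{\min(1,\mu-\lambda)}4 .$$
Let $A'$ have the rows $\sqrt{m_i}(\mathbf e_1+\mathbf e_i)$ for $i\ge2$, and $\sqrt{\sigma_i^2-m_i}\,\mathbf e_i$ for $i\ge1$, omitting zero rows. Then $\|A'\|_F^2=\rho_A$. Since $m_i\le\sigma_i^2/4$,
$$\tfrac34\operatorname{diag}(\sigma_i^2)\preceq A'^TA'\preceq\tfrac54\operatorname{diag}(\sigma_i^2).$$

Under the squared row-norm probabilities, the count $k$ of the row $\sqrt{m_i}(\mathbf e_1+\mathbf e_i)$ has mean $x=2m_i/\lambda\le1/2$. Because $k$ is an integer, its variance is at least $x(1-x)\ge m_i/\lambda$. No other row affects the entry $E_{1i}=\lambda(k-x)/2$. Hence
$$\mathbb E\|E\|^2\ge\sum_{i\ge2}\mathbb E[E_{1i}^2]\ge\frac{\lambda m_1}4=\frac{\lambda\min(1,\mu-\lambda)}{16}.\qquad∎$$
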